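\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{Injective systems in the weakly mixing case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dynamical system is injective if its enveloping semigroup coincides with that of the induced system on probability measures. Glasner and Megrelishvili asked for minimal weakly mixing $\Z$-systems which are injective, and for ones which are not. Both parts of the problem are solved here.

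More generally, every infinite minimal system of zero entropy has an injective minimal extension $X$ with zero entropy and the same maximal equicontinuous factor. In fact the system of all probability measures on $X$ is a factor of a subsystem of $X\times X$. On the other hand, Chacon's system is not injective.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{system} $(X,T)$ we mean a homeomorphism $T$ of a non-empty compact metric space $X$. It induces a system on the space $M(X)$ of all Borel probability measures on $X$, with the weak$^*$ topology.

\medskip

The enveloping semigroup $E(X)$ is the closure of $\{T^n:n\in\Z\}$ in $X^X$. Restriction to the Dirac measures maps $E(M(X))$ onto $E(X)$, and $X$ is called \emph{injective} if this map is one-to-one. Thus injectivity says that a net of iterates which converges at every point also converges at every measure. For sequences this is the dominated convergence theorem. K\"ohler \cite{K}, following a question of Pym \cite{Py}, asked whether it always holds for nets, and proved that it does for the systems now called tame. Glasner \cite{G06} gave a negative answer: a minimal distal system is injective only if it is equicontinuous. Glasner and Megrelishvili \cite{GM} then constructed Toeplitz systems which are not injective.

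\medskip

The full shift is injective, since its enveloping semigroup is already $\beta\Z$. For minimal systems this cannot happen \cite{GW83}. K\"ohler's theorem also covers few of them, because a tame minimal system is uniquely ergodic and is an almost one-to-one extension of its maximal equicontinuous factor \cite{H,KL,G07}. In particular a non-trivial minimal weakly mixing system is never tame \cite{G06}. In \cite[Problem 5.8]{GM}, Glasner and Megrelishvili asked for examples of minimal weakly mixing $\Z$-systems which are injective, and for examples which are not injective.

\medskip

Our main result is that every infinite minimal system of zero entropy has an injective minimal extension $X$, of zero entropy and with the same maximal equicontinuous factor (Theorem \ref{main}). The extension has a much stronger property: $M(X)$, and even $M(X^{\N})$, is a factor of a subsystem of $X\times X$. So the orbit of any measure can be read continuously from the orbits of two points. Starting from a weakly mixing system, we get an injective minimal weakly mixing system (Corollary \ref{wm}). We know of no earlier example of an injective minimal $\Z$-system which is not tame. For the other half of the problem, we prove that a strictly ergodic weakly mixing system with minimal self-joinings of all orders is not injective (Theorem \ref{msj}). This applies to Chacon's system.

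\medskip

The main step is to code an arbitrary subshift of zero entropy by pairs of points of a minimal system of zero entropy (Proposition \ref{coding}). Some restriction on the subshift is needed: by the work of Furstenberg \cite{F67} and of Glasner and Weiss \cite{GW83}, the full shift is not a factor of a subsystem of a product of minimal systems. A related phenomenon in ergodic theory is the theorem of Smorodinsky and Thouvenot \cite{ST} on transformations spanned by Bernoulli factors. Our construction concatenates words along Kakutani--Rokhlin towers, and lowers the entropy by means of coalescing random maps, a device familiar from the work of Propp and Wilson \cite{PW}. Since zero entropy passes from $X$ to $M(X)$ \cite{GW95}, the coding can be iterated, and the inverse limit codes its own measures.

\medskip

Section 2 contains the definitions and the known results that are used. Section 3 is combinatorial, and Section 4 proves the coding result. The injective systems are constructed in Section 5, and the non-injective example is given in Section 6. Two questions are stated at the end.

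\section{Preliminaries}

This section fixes the notation and records three elementary lemmas.

\subsection{Topological dynamics}
The letter $T$ denotes the map of every system, including shifts, the diagonal maps of products and the induced maps on measures. We write $\nu(f)=\int f\,d\nu$. A \emph{subsystem} is a non-empty closed set $J$ with $TJ=J$, and a \emph{factor map} is a continuous equivariant surjection. A system is \emph{minimal} if every orbit is dense, and \emph{weakly mixing} if $X\times X$ has a dense orbit. A \emph{Cantor system} is a system on a Cantor set. Subshifts are two-sided and have finite alphabets. All intervals are intervals of integers.

\subsection{Injective systems}
Injectivity will be obtained from the following criterion.

\begin{lem}\label{criterion}
Let $X'$ be a finite or countable power of $X$. If $M(X')$ is a factor of a subsystem of $X\times X$, then $X'$ is injective.
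\end{lem}

\begin{proof}
Let $J\subset X\times X$ be a subsystem and $\theta:J\to M(X')$ a factor map. Let $p\in E(M(X'))$ be the limit of a net $T^{n_i}$. On $X$ this net converges to some $r\in E(X)$, which is determined by the restriction of $p$ to $X'$. For $(x,x')\in J$,
\[
p\,\theta(x,x')=\lim_i\theta(T^{n_i}x,T^{n_i}x')=\theta(rx,rx').
\]
Hence $r$ determines $p$.
\end{proof}

\subsection{Equicontinuous factors}
A pair $(x,x')$ is \emph{regionally proximal} if there are $x_j\to x$, $x_j'\to x'$ and $n_j\in\Z$ with $d(T^{n_j}x_j,T^{n_j}x_j')\to0$. We use two classical facts about minimal $\Z$-systems \cite[Chapter 9]{A}. Two points have the same image in the maximal equicontinuous factor if and only if they are regionally proximal. This factor is trivial if and only if the system is weakly mixing.

Let $\pi:X\to Y$ be a factor map of minimal systems. We say that $\pi$ \emph{preserves the maximal equicontinuous factor} if every factor map from $X$ onto an equicontinuous system is constant on the fibres of $\pi$. Then $X$ and $Y$ have the same maximal equicontinuous factor. The property is stable under composition.

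\begin{lem}\label{mef}
Let $\pi:X\to Y$ be a factor map of minimal systems and $y_0\in Y$. If any two points of $\pi^{-1}(y_0)$ are regionally proximal, then $\pi$ preserves the maximal equicontinuous factor.
\end{lem}

\begin{proof}
Let $\rho$ be a factor map from $X$ onto an equicontinuous system, which we equip with an invariant metric. Then $\rho$ is constant on $\pi^{-1}(y_0)$. If $\pi(x)=\pi(x')$, choose $n_j$ such that $T^{n_j}x$ and $T^{n_j}x'$ converge to points of $\pi^{-1}(y_0)$. Then $d(\rho x,\rho x')=d(\rho T^{n_j}x,\rho T^{n_j}x')\to0$.
\end{proof}

\subsection{Systems of zero entropy}
Topological entropy is denoted by $h$. Zero entropy is inherited by subsystems, factors and countable products, hence by inverse limits. We also need the following results.

\begin{thm}\label{known}
Let $X$ be a system with $h(X)=0$.
\begin{enumerate}
\item \textup{(Glasner and Weiss \cite{GW95})} $h(M(X))=0$.
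\item \textup{(Boyle, Fiebig and Fiebig \cite{BFF})} $X$ is a factor of a subshift of zero entropy.
\item \textup{(Lindenstrauss \cite[Theorem 6.2]{L})} If $X$ is infinite and minimal, it has a base of open sets whose boundaries are null for every invariant measure.
\end{enumerate}
\end{thm}

The next lemma is a standard consequence of the last statement.

\begin{lem}\label{cantor}
Every infinite minimal system $Y_0$ of zero entropy is a factor of a minimal Cantor system $Y$ of zero entropy, by a map which preserves the maximal equicontinuous factor.
\end{lem}

\begin{proof}
Take a countable base $\{U_i\}$ as in Theorem \ref{known}(3). The complement $R$ of $\bigcup_{i,n}T^n\partial U_i$ is invariant and has full measure for every invariant measure. Put $s(y)=(1_{U_i}(T^ny))_{i,n}$, and let $Y$ be the closure of $\{(y,s(y)):y\in R\}$ in $Y_0\times\{0,1\}^{\N\times\Z}$. The fibres over points of $R$ are singletons, and their union is dense. So $Y$ is minimal and Lemma \ref{mef} applies. Every invariant measure on $Y$ is isomorphic to its projection, so $h(Y)=0$ by the variational principle.

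If $(y,s),(y',s')\in Y$ and $y\ne y'$, choose $i$ with $y\in U_i$ and $y'\notin\overline{U_i}$. Then $s_{i,0}=1$ and $s'_{i,0}=0$. Thus $Y$ embeds in $\{0,1\}^{\N\times\Z}$. Being infinite and minimal, it is a Cantor system.
\end{proof}

\section{Linked sets of words}

In this section and the next, $Z\subset A^{\Z}$ is a fixed subshift of zero entropy, with $A=\{0,\dots,q-1\}$. Put $B=\Z/2q\Z$, and define a symmetric map $F:B\times B\to A$ by
\[
F(b,b')=a\quad\Longleftrightarrow\quad b+b'\in\{2a,2a+1\}\pmod{2q}.
\]
We apply $F$ to words and sequences letter by letter. Our aim is to find small sets of words whose pairs produce all the words of $Z$.

Let $D\subset\Z$ be finite and $z\in Z$. Two words $u,v\in B^D$ are \emph{$z$-partners} if $F(u,v)=z|_D$. A \emph{path with labels} $z_1,\dots,z_k\in Z$ is a sequence of words $w_0,\dots,w_k$ in which $w_{s-1}$ and $w_s$ are $z_s$-partners for each $s$. Paths can be reversed, since $F$ is symmetric.

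\begin{defn}
Let $K\ge1$. A non-empty set $W\subset B^D$ is \emph{$K$-linked} if for all $u,v\in W$ and $z_1,\dots,z_K\in Z$ there is a path in $W$ from $u$ to $v$ with these labels. It is \emph{linked} if it is $K$-linked for some $K$.
\end{defn}

In a linked set every word has a $z$-partner for every $z$. Hence a $K$-linked set is $K'$-linked for all $K'\ge K$. A translate of a $K$-linked set is $K$-linked, and so is a product of $K$-linked sets with disjoint domains.

The alphabet $B$, viewed as a set of words of length one, is $(2q-1)$-linked. Indeed, for a fixed label, the partners of an arc of $\ell<2q$ consecutive residues form an arc of $\ell+1$ consecutive residues.

A \emph{rule} for a linked set $W\subset B^D$ is a map $\varphi:W\times Z\to W$ such that $\varphi(u,z)$ is a $z$-partner of $u$ and depends only on $u$ and $z|_D$. The set of rules is finite and non-empty. Rules for the factors of a product define a rule for the product. Given rules $\varphi_1,\dots,\varphi_k$ and $\bz=(z_1,\dots,z_s)\in Z^s$ with $0\le s\le k$, we write
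\[
\varphi_{\bz}=\varphi_s(\cdot,z_s)\circ\dots\circ\varphi_1(\cdot,z_1):W\to W.
\]
For $s=0$ this is the identity.

\begin{lem}\label{steer}
Let $W$ be $K$-linked, and choose rules $\varphi_1,\dots,\varphi_K$ independently and uniformly at random. There is $p\in(0,1)$ such that, for each $\bz\in Z^K$ and $v\in W$, the event $\varphi_{\bz}(W)=\{v\}$ has probability at least $p$.
\end{lem}

\begin{proof}
There are finitely many rules, so it suffices to see that the event is non-empty. Put $S_K=\{v\}$, and let $S_{s-1}$ be the set of words of $W$ with a $z_s$-partner in $S_s$. Then $S_0=W$, as $W$ is $K$-linked. Choose $\varphi_s$ with $\varphi_s(u,z_s)\in S_s$ for all $u\in S_{s-1}$.
\end{proof}

The following lemma will give zero entropy.

\begin{lem}\label{thin}
Let $\mathcal W$ be a finite family of linked sets whose domains are intervals, and let $\ep>0$. If $m$ is large enough, then every concatenation $W=W_1\times\dots\times W_m$ of translates of members of $\mathcal W$ contains a linked set $W'$ with $|W'|\le e^{\ep m}$.
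\end{lem}

\begin{proof}
Choose $K$, $r$ and $p$ such that every member of $\mathcal W$ is $K$-linked, has at most $r$ words, and satisfies Lemma \ref{steer} with $p$. Choose $\eta>0$ with $2\eta\log r<\ep$, and then a multiple $k$ of $K$ such that $\delta=(1-p)^{k/K}$ satisfies $\delta^\eta\le1/4$. We identify labels which agree on the domain of $W$. This domain is an interval of length $O(m)$, so the number $L$ of labels is $e^{o(m)}$, uniformly in $W_1,\dots,W_m$.

For each $i$ choose $k$ rules for $W_i$ uniformly at random, all choices being independent. They define rules $\varphi_1,\dots,\varphi_k$ for $W$. Fix $\bz\in Z^k$, and call $i$ \emph{bad} if the map induced by $\varphi_{\bz}$ on $W_i$ is not constant. A composition is constant as soon as one of its factors is constant. Splitting the $k$ steps into groups of $K$, we see that $i$ is bad with probability at most $\delta$. These events are independent, so the probability of having at least $\eta m$ bad indices is at most $2^m\delta^{\eta m}\le2^{-m}$. For large $m$ we have $L^k2^{-m}<1$. We can therefore fix the rules so that every $\bz$ has fewer than $\eta m$ bad indices. Then
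\[
H=\bigcup_{\bz\in Z^k}\varphi_{\bz}(W)\qquad\text{satisfies}\qquad |H|\le L^kr^{\eta m}.
\]

For each ordered pair of words of $H$, each $j\in[K,K+2k]$ and each sequence of $j$ labels, fix a path in $W$ with these labels from the first word to the second. Let $C$ be the set of words on these paths, and put
\[
W'=\bigcup_{s=0}^k\ \bigcup_{\bz\in Z^s}\varphi_{\bz}(C).
\]
For large $m$,
\[
|W'|\le(k+1)L^k\,(K+2k+1)^2|H|^2L^{K+2k}\le r^{2\eta m}e^{o(m)}\le e^{\ep m}.
\]

It remains to check that $W'$ is $(K+2k)$-linked. Let $u,u'\in W'$ be obtained from $C$ in $s$ and $s'$ steps, and let $K+2k$ labels be given. Apply $\varphi_{s+1},\dots,\varphi_k$ to $u$, using the first $k-s$ labels. This gives a path in $W'$ from $u$ to a word of $H$. In the same way the last $k-s'$ labels, read backwards, lead from $u'$ to a word of $H$. There remain $K+s+s'$ labels in the middle, and one of the fixed paths in $C\subset W'$ joins the two words of $H$ with these labels.
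\end{proof}

For minimality we must force prescribed subwords to occur without destroying linkedness. Call a subset $G$ of a linked set $W$ \emph{$K$-attainable} if there are rules $\varphi_1,\dots,\varphi_K$ with $\varphi_{\bz}(W)\subset G$ for every $\bz\in Z^K$.

\begin{lem}\label{trap}
Let $W_1,\dots,W_{2K}$ be $K$-linked sets with disjoint domains, and let $G_c\subset W_c$ be $K$-attainable for each $c$. Then $W_1\times\dots\times W_{2K}$ contains a linked set $W'$ such that every $(u_1,\dots,u_{2K})\in W'$ has $u_c\in G_c$ for some $c$.
\end{lem}

\begin{proof}
Put $G_c^0=G_c$. For $1\le s\le K$, let $G_c^s$ be the set of words of $W_c$ which have a $z$-partner in $G_c^{s-1}$ for every $z\in Z$. For rules witnessing attainability, induction on $s$ gives $\varphi_{\bz}(W_c)\subset G_c^s$ whenever $\bz\in Z^{K-s}$. So all the sets $G_c^s$ are non-empty, and $G_c^K=W_c$.

Put $R=W_1\times\dots\times W_K$. Let $H$ be the set of $u\in R$ for which there is a bijection $\sigma:\{1,\dots,K\}\to\{0,\dots,K-1\}$ with $u_c\in G_c^{\sigma(c)}$ for all $c$. Then $H\neq\emptyset$, and each $u\in H$ has a $z$-partner in $H$ for every $z$. Indeed, a component with $\sigma(c)\ge1$ has a partner in $G_c^{\sigma(c)-1}$. The component with $\sigma(c)=0$ belongs to $W_c=G_c^K$, so it has a partner in $G_c^{K-1}$.

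Define $H'\subset R'=W_{K+1}\times\dots\times W_{2K}$ in the same way, and put
\[
W'=(H\times R')\cup(R\times H').
\]
Every word of $W'$ has a component in some $G_c$.

Let $(u,u')\in H\times R'$, $(v,v')\in R\times H'$ and $z_1,\dots,z_{2K}\in Z$. In the first coordinate, start at $u$, stay in $H$ for $K$ steps, and use the last $K$ steps to reach $v$. In the second coordinate, go backwards from $v'$, staying in $H'$ for the labels $z_{2K},\dots,z_{K+1}$, and use the other $K$ labels to reach $u'$. Together these form a path in $W'$ from $(u,u')$ to $(v,v')$. Now fix a word of $H\times H'$. It belongs to both parts of $W'$, so it is joined to any word of $W'$, in either direction, with any $2K$ labels. Hence $W'$ is $4K$-linked.
\end{proof}

\section{Coding a subshift by pairs of points}

Throughout this section $\pi:X\to Y$ is a factor map between minimal Cantor systems of zero entropy. We fix $y_0\in Y$ and put $\Phi=\pi^{-1}(y_0)$.

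A \emph{tower partition} of $Y$ is a finite family of non-empty clopen sets $V_a$ and integers $n_a\ge1$ such that the sets $T^iV_a$, $0\le i<n_a$, partition $Y$. For $y\in Y$, the intervals $[t,t+n_a)$ with $T^ty\in V_a$ partition $\Z$. We call them the \emph{tiles} of $y$, and we call $a$ the \emph{type} of the tile.

\begin{defn}
A \emph{scheme} $\cS$ is a tower partition together with a linked set $W_a\subset B^{[0,n_a)}$ for each type $a$. It defines the subsystem
\[
\Sigma(\cS)=\{(y,\omega)\in Y\times B^{\Z}:\ (T^t\omega)|_{[0,n_a)}\in W_a\text{ whenever }T^ty\in V_a\}.
\]
Put $\Omega(\cS)=\{\omega:(y_0,\omega)\in\Sigma(\cS)\}$. A scheme $\cS'$ \emph{refines} $\cS$ if $\Sigma(\cS')\subset\Sigma(\cS)$.
\end{defn}

The set $\Omega(\cS)$ is a product of linked sets, one for each tile of $y_0$. Choosing partners tile by tile, we get
\begin{equation}\label{onto}
Z\subset F(\Omega(\cS)\times\Omega(\cS)).
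\end{equation}
We will refine schemes in two ways.

\begin{lem}\label{entropy}
For every $\ep>0$, every scheme $\cS$ has a refinement $\cS'$ with $h(\Sigma(\cS'))\le\ep$.
\end{lem}

\begin{proof}
Let Lemma \ref{thin} hold for the family $\{W_a\}$ and all $m\ge m_0$. Since $Y$ has no periodic points, some $V_a$ contains a non-empty clopen set $V$ whose return times exceed $m_0\max_an_a$. The first return time to $V$ is bounded and locally constant. Split $V$ according to the sequence of types of the tiles traversed before the first return. This gives a new tower partition. Each new tile is a union of $m\ge m_0$ consecutive old tiles, whose types are determined by the new type. Assign to the new type the linked set provided by Lemma \ref{thin}. We obtain a refinement $\cS'$ in which a tile of length $n$ carries at most $e^{\ep n}$ words.

Let $\ell$ be the largest new height, and let $\cP$ be a clopen partition of $Y$ finer than the new tower partition. The $\cP$-name of $y$ on $[0,n)$ determines the tiles meeting $[0,n)$ and their types. It is therefore compatible with at most $e^{\ep(n+2\ell)}$ words $\omega|_{[0,n)}$. There are $e^{o(n)}$ such names, and $\cP$ can be arbitrarily fine. So $h(\Sigma(\cS'))\le\ep$.
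\end{proof}

\begin{lem}\label{recurrence}
Let $\cS$ be a scheme, and let $O_1,\dots,O_r\subset X\times B^{\Z}$ be open sets, each meeting $\Phi\times\Omega(\cS)$. Then $\cS$ has a refinement $\cS'$ such that the orbit of every point of $\Phi\times\Omega(\cS')$ meets every $O_l$.
\end{lem}

\begin{proof}
Choose an interval $D$ which is a union of tiles of $y_0$, clopen sets $U_l\subset X$ meeting $\Phi$, and words $v_l$ in $W=\Omega(\cS)|_D$, such that
\[
U_l\times\{\omega:\omega|_D=v_l\}\subset O_l\qquad(1\le l\le r).
\]
The set $W$ is $K$-linked for some $K$. Let $p$ be given by Lemma \ref{steer}; the same $p$ works for all translates of $W$. Take a clopen neighbourhood $V$ of $y_0$ such that $V\cap T^iV=\emptyset$ for $0<i<|D|$, and such that all points of $V$ have the same tiles in $D$, with the same types. Shrinking the sets $U_l$, we may assume that $U_l\subset\pi^{-1}(V)$.

Put $N=\{t\ge0:T^ty_0\in V\}$. The intervals $D+t$, $t\in N$, are disjoint. Each is a union of tiles of $y_0$, and the restriction of $\Omega(\cS)$ to it is a translate of $W$. By minimality there is $C$ such that any $C$ consecutive points of an orbit in $X$ include a point of each $U_l$. In particular the gaps of $N$ are at most $C$.

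For large $m$, divide the first $2Km$ elements of $N$ into sets $N_1,\dots,N_{2K}$ of $m$ consecutive elements. Let $W_c$ be the product of the translates of $W$ on the intervals $D+t$, $t\in N_c$. Let $G_c$ be the set of $w\in W_c$ with the following property: for all $x\in\Phi$ and all $l$, there is $t\in N_c$ such that $T^tx\in U_l$ and $w|_{D+t}$ is the translate of $v_l$.

\medskip
\noindent\textbf{Claim.} If $m$ is large, then each $G_c$ is $K$-attainable.
\medskip

For $x\in\Phi$ put $I(x,l)=\{t\in N_c:T^tx\in U_l\}$. The interval spanned by $N_c$ has between $m$ and $Cm$ elements, and every visit of $x$ to $U_l$ during this interval occurs at a time of $N_c$. So $|I(x,l)|\ge\lfloor m/C\rfloor$. Since $U_l$ is clopen and $h(X)=0$, there are only $e^{o(m)}$ different sets $I(x,l)$. Since $h(Z)=0$, the elements of $Z^K$ have only $e^{o(m)}$ restrictions to the domain of $W_c$.

Choose $K$ rules for each factor of $W_c$, independently and uniformly. Fix $l$, a set $I(x,l)$ and $\bz\in Z^K$. By Lemma \ref{steer}, except with probability at most $(1-p)^{\lfloor m/C\rfloor}$, there is $t\in I(x,l)$ such that $\varphi_{\bz}$ maps the whole factor on $D+t$ to the translate of $v_l$. There are $e^{o(m)}$ exceptional events, so for large $m$ some choice of rules avoids all of them. This proves the claim.

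\medskip

Let $W'\subset W_1\times\dots\times W_{2K}$ be given by Lemma \ref{trap}. Take an interval $P=[s,s+n)$ which is a union of tiles of $y_0$ and contains the domain of $W'$. Let $W_P\subset B^P$ be the product of $W'$ with the linked sets of the remaining tiles in $P$. It is a linked subset of $\Omega(\cS)|_P$.

Choose a clopen neighbourhood $V'$ of $y_0$ such that the sets $T^iV'$, $i\in P$, are disjoint, and all points of $V'$ have the same tiles in $P$, with the same types. Then $\bigcup_{i\in P}T^iV'$ is a union of whole columns $\{y,Ty,\dots,T^{n_a-1}y\}$, $y\in V_a$, of the old towers. Remove these columns, and add a tower with base $T^sV'$ and height $n$, carrying the translate of $W_P$. The old towers which remain non-empty keep their linked sets. This defines a refinement $\cS'$.

If $\omega\in\Omega(\cS')$, then $\omega|_P\in W_P$, so $\omega$ restricts to a word of some $G_c$. By the definition of $G_c$, the orbit of $(x,\omega)$ meets $O_l$ for all $x\in\Phi$ and all $l$.
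\end{proof}

We now alternate the two refinements.

\begin{prop}\label{coding}
There are a closed set $\Omega\subset B^{\Z}$ and a minimal Cantor subsystem $X'\subset X\times B^{\Z}$ such that:
\begin{enumerate}
\item $Z\subset F(\Omega\times\Omega)$;
\item the fibre of $X'$ over $y_0$ is $\Phi\times\Omega$;
\item $h(X')=0$;
\item the projection $X'\to X$ preserves the maximal equicontinuous factor.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cP_0,\cP_1,\dots$ be clopen partitions of $X$ with mesh tending to zero. Let $\cS_0$ be the scheme with a single tower, of base $Y$ and height one, carrying the linked set $B$.

Suppose that $\cS_j$ is defined. Choose $t_j>0$ so large that no tile of $y_0$ for $\cS_j$ meets both $[-j,j]$ and $[t_j-j,t_j+j]$. Consider the sets
\[
U\times\{\omega:\omega|_{[-j,t_j+j]}=w\},\qquad U\in\cP_j\vee T^{-t_j}\cP_j,\quad w\in B^{[-j,t_j+j]}.
\]
Let $\cO_j$ consist of those which meet $\Phi\times\Omega(\cS_j)$. Apply Lemma \ref{recurrence} to $\cO_j$, and then Lemma \ref{entropy} with $\ep=1/(j+1)$. Call the resulting scheme $\cS_{j+1}$.

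Put
\[
\Sigma=\bigcap_j\Sigma(\cS_j),\qquad\Omega=\bigcap_j\Omega(\cS_j),\qquad
\widehat X=\{(x,\omega):(\pi(x),\omega)\in\Sigma\}.
\]
Statement (1) follows from \eqref{onto} by compactness. We have $h(\Sigma)=0$, and $\widehat X$ embeds in $X\times\Sigma$, so $h(\widehat X)=0$. Let $X'$ be a minimal subsystem of $\widehat X$. It projects onto $X$, so it is a Cantor system, and (3) holds.

The fibre of $\widehat X$ over $y_0$ is $\Phi\times\Omega$, and $X'$ contains a point of this fibre. By Lemma \ref{recurrence},
\begin{equation}\label{meets}
X'\cap O\ne\emptyset\qquad\text{for all $j$ and all }O\in\cO_j.
\end{equation}
Every point of $\Phi\times\Omega$ lies in a member of each $\cO_j$, and the mesh of $\cO_j$ tends to zero. Hence $\Phi\times\Omega\subset X'$, which gives (2).

Finally, let $x\in\Phi$ and $\omega,\omega'\in\Omega$. Let $\omega_j$ agree with $\omega'$ on those tiles of $y_0$ for $\cS_j$ which meet $[-j,j]$, and with $\omega$ elsewhere. Then $\omega_j\in\Omega(\cS_j)$. By \eqref{meets}, the members of $\cO_j$ containing $(x,\omega)$ and $(x,\omega_j)$ contain points $\xi_j$ and $\xi_j'$ of $X'$. Since $\omega_j=\omega$ on $[t_j-j,t_j+j]$, we get
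\[
\xi_j\to(x,\omega),\qquad\xi_j'\to(x,\omega'),\qquad d(T^{t_j}\xi_j,T^{t_j}\xi_j')\to0.
\]
So any two points of the fibre of $X'$ over $x$ are regionally proximal, and (4) follows from Lemma \ref{mef}.
\end{proof}

\section{Injective minimal systems}

We now iterate Proposition \ref{coding}, keeping $Y$ and $y_0$ fixed. The product structure of the fibre over $y_0$ lets a single pair of points carry the codes of all the stages.

\begin{thm}\label{main}
Let $Y$ be an infinite minimal system of zero entropy. There are a minimal Cantor system $X$ of zero entropy and a factor map $\pi:X\to Y$ such that:
\begin{enumerate}
\item $\pi$ preserves the maximal equicontinuous factor;
\item $M(X^{\N})$, and hence $M(X)$, is a factor of a subsystem of $X\times X$;
\item $X$ and all its finite and countable powers are injective.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{cantor} we may assume that $Y$ is a Cantor system. Fix $y_0\in Y$ and put $X_0=Y$.

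Suppose that $X_j$ is a minimal Cantor extension of $Y$ with zero entropy. Then $h(X_j^{\N})=0$. By Theorem \ref{known}(1) and (2), there are a subshift $Z_j$ of zero entropy and a factor map
\[
\theta_j:Z_j\to M(X_j^{\N}).
\]
Let $B_j$ and $F_j$ be associated with $Z_j$ as in Section 3. Proposition \ref{coding}, applied to $X_j\to Y$ and $Z_j$, gives a set $\Omega_j\subset B_j^{\Z}$ and a minimal Cantor system $X_{j+1}\subset X_j\times B_j^{\Z}$ of zero entropy.

Let $X$ be the inverse limit of the systems $X_j$, and let $\pi:X\to Y$ be the projection. Then $X$ is a minimal Cantor system of zero entropy. We write its points as $x=(y,\omega_0,\omega_1,\dots)$. By Proposition \ref{coding}(2),
\begin{equation}\label{fibre}
\pi^{-1}(y_0)=\{y_0\}\times\Omega_0\times\Omega_1\times\cdots.
\end{equation}

(1) Let $x,x'\in\pi^{-1}(y_0)$. Each map $X_j\to Y$ preserves the maximal equicontinuous factor, so the images of $x$ and $x'$ in $X_j$ are regionally proximal. Given $\ep>0$, there are $j$ and $\delta>0$ such that points of $X$ with $\delta$-close images in $X_j$ are $\ep$-close. Lifting to $X$ the points which witness regional proximality in $X_j$, we see that $x$ and $x'$ are regionally proximal. Now apply Lemma \ref{mef}.

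(2) The system $M(X^{\N})$ is the inverse limit of the systems $M(X_j^{\N})$. For $x=(y,\omega_0,\omega_1,\dots)$ and $x'=(y',\omega_0',\omega_1',\dots)$, put $z_j=F_j(\omega_j,\omega_j')$. Let $J$ be the set of pairs $(x,x')\in X\times X$ such that, for every $j$, we have $z_j\in Z_j$ and the measure $\theta_{j+1}(z_{j+1})$ projects to $\theta_j(z_j)$. The set $J$ is closed and invariant, and
\[
\theta:J\to M(X^{\N}),\qquad\theta(x,x')=(\theta_j(z_j))_{j\ge0},
\]
is continuous and equivariant.

Let $\nu\in M(X^{\N})$ have projections $\nu_j\in M(X_j^{\N})$. For each $j$ choose $z_j\in\theta_j^{-1}(\nu_j)$, and then $\omega_j,\omega_j'\in\Omega_j$ with $F_j(\omega_j,\omega_j')=z_j$. By \eqref{fibre}, the points $x=(y_0,\omega_0,\omega_1,\dots)$ and $x'=(y_0,\omega_0',\omega_1',\dots)$ belong to $X$. They satisfy $(x,x')\in J$ and $\theta(x,x')=\nu$. So $\theta$ is onto.

(3) Each $M(X^k)$ is a factor of $M(X^{\N})$. The assertion follows from (2) and Lemma \ref{criterion}.
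\end{proof}

This settles the injective half of \cite[Problem 5.8]{GM}.

\begin{cor}\label{wm}
There is an injective minimal weakly mixing Cantor system. Moreover, every minimal weakly mixing system of zero entropy is a factor of such a system.
\end{cor}

\begin{proof}
Let $Y$ be a non-trivial minimal weakly mixing system of zero entropy, for instance the one in Example \ref{chacon}. Then $Y$ is infinite and its maximal equicontinuous factor is trivial. The same holds for the extension given by Theorem \ref{main}, which is therefore weakly mixing.
\end{proof}

Unique ergodicity, the other basic property of tame minimal systems, does not follow from injectivity either.

\begin{cor}
There is an injective minimal system which is not uniquely ergodic.
\end{cor}

\begin{proof}
Furstenberg \cite{F61} constructed a minimal circle group extension of an irrational rotation which is not uniquely ergodic. It has zero entropy, and its invariant measures lift to the extension given by Theorem \ref{main}.
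\end{proof}

\begin{rem}\label{sharp}
In Theorem \ref{main}(2), the square $X\times X$ cannot be replaced by $X$, because $M(X)$ is not minimal. Also, no infinite subshift $X$ satisfies (2). Otherwise $X^3$ would be a factor of a subsystem of $X^2$. The number $L_n$ of words of length $n$ in $X$ would then satisfy $L_n^3\le L_{n+r}^2\le L_r^2L_n^2$ for some fixed $r$, and would be bounded.
\end{rem}

\section{A non-injective example}

We turn to the other half of the problem. An ergodic system $(X,\mu,T)$ has \emph{minimal self-joinings of all orders} if every ergodic measure on a finite power of $X$, with all marginals equal to $\mu$, is a product of off-diagonal measures. This means that the coordinates split into mutually independent classes, and within a class any coordinate is almost surely the image of any other under a fixed power of $T$.

\begin{thm}\label{msj}
Let $X$ be an infinite minimal system with a unique invariant probability measure $\mu$. If $(X,\mu,T)$ is weakly mixing and has minimal self-joinings of all orders, then $X$ is not injective.
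\end{thm}

\begin{proof}
The measure $\mu$ is non-atomic and has full support. So $X$ is topologically weakly mixing. By a theorem of Bauer and Sigmund \cite{BS}, the same is true of $M(X)$, and hence some $\nu\in M(X)$ has a dense orbit. Fix a continuous function $f$ on $X$ with $\min f=0$ and $\max f=1$.

Suppose that $X$ is injective. Then the compact set
\[
\{(p,q)\in E(M(X))^2:\ |(p\nu)(f)-(q\nu)(f)|\ge1/2\}
\]
is covered by the open sets $\{(p,q):p\delta_x\ne q\delta_x\}$, $x\in X$. Let $x_1,\dots,x_k$, with $k\ge1$, give a finite subcover. Let $J\subset X^k\times M(X)$ be the orbit closure of $(x_1,\dots,x_k,\nu)$. It consists of the images of this point under $E(M(X))$. Thus $J$ projects onto $M(X)$, and
\begin{equation}\label{small}
(\xi,\lambda),(\xi,\lambda')\in J\quad\Longrightarrow\quad|\lambda(f)-\lambda'(f)|<1/2.
\end{equation}

The subsystem
\[
J'=\Big\{(\xi,y_1,\dots,y_{2k})\in X^k\times X^{2k}:\ \Big(\xi,\frac1{2k}\sum_{i=1}^{2k}\delta_{y_i}\Big)\in J\Big\}
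\]
projects onto $X^{2k}$. The product measure $\mu^{2k}$ is ergodic, so it lifts to an ergodic measure $\rho$ on $J'$. By unique ergodicity all $3k$ marginals of $\rho$ equal $\mu$. Hence $\rho$ is a product of off-diagonal measures.

The coordinates $y_i$ are independent and $\mu$ is non-atomic, so no class contains two of them. At most $k$ classes contain a coordinate of $\xi$. Therefore some $k$ of the coordinates $y_i$ form classes by themselves. Since $\mu$ has full support, these $k$ coordinates of a point in the support of $\rho$ can be changed arbitrarily without leaving the support, which lies in $J'$. Put them first at a point where $f=0$, and then at a point where $f=1$. This leaves $\xi$ unchanged and changes $\frac1{2k}\sum_if(y_i)$ by $1/2$, contrary to \eqref{small}.
\end{proof}

\begin{exmp}\label{chacon}
Chacon's subshift is generated by the substitution $0\mapsto0010$, $1\mapsto1$. It is infinite, minimal and uniquely ergodic, and has zero entropy. Its invariant measure is weakly mixing and has minimal self-joinings of all orders \cite{JRS}. By Theorem \ref{msj}, it is a minimal weakly mixing system which is not injective. By Corollary \ref{wm}, it is a factor of a minimal weakly mixing system which is injective.
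\end{exmp}

\section{Two questions}

Remark \ref{sharp} shows that the systems of Theorem \ref{main} are never subshifts. Injectivity alone is weaker than coding by pairs, which leaves the following.

\begin{ques}
Is there an infinite minimal weakly mixing subshift which is injective?
\end{ques}

Lemma \ref{recurrence} makes prescribed words occur with bounded gaps, but does not control their frequencies.

\begin{ques}
If $Y$ is uniquely ergodic, can the extension in Theorem \ref{main} be chosen uniquely ergodic?
\end{ques}

\end{document}
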